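\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Diam}{Diam}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Compact split limits of steady Ricci solitons]
{A short proof that compact split limits of steady Ricci solitons are of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Zhu proved that a $\kappa$-noncollapsed steady gradient Ricci soliton with
$\Rm\ge0$ and $\Ric>0$ outside a compact set has no compact split blow-down limit of
type II. We give a short proof, based on a Riccati inequality and on Perelman's Harnack
inequality for the conjugate heat kernel. It shows directly that a compact split limit is a
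shrinking soliton, and it needs only bounded curvature and $\Ric\ge0$ outside a compact set.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(M^n,g,f)$ be a complete connected steady gradient Ricci soliton, so that
$\Ric=\nabla^2f$, and assume that it is not Ricci flat. If $\phi_t$ is the flow of
$-\nabla f$, then $g(t)=\phi_t^*g$ solves the Ricci flow. Given points $p_i\to\infty$, put
\[
 g_{p_i}(t)=r_i^{-1}g(r_it),\qquad r_i=R(p_i)^{-1}.
\]
We call $(N,h(t))$ a \emph{split limit flow} from the blow-down of $(M,g)$ if, for some such
sequence,
\begin{equation}\label{limit}
 (M,g_{p_i}(t);p_i)\longrightarrow
 (N\times\RR,\ \bar g(t)=h(t)+ds^2;\ p_\infty),\qquad t\in(-\infty,0],
\end{equation}
in the smooth Cheeger--Gromov sense. It is of \emph{type I} if $(-t)|R_h|$ is bounded on
$N\times(-\infty,0]$, and of \emph{type II} if not.

The purpose of this paper is to give a simpler proof of the following theorem of Zhao and
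Zhu \cite[Theorem 0.1]{ZZ}.

\begin{theo}\label{main}
Let $(M^n,g)$, $n\ge4$, be a noncompact $\kappa$-noncollapsed steady gradient Ricci soliton
with $\Rm\ge0$ and $\Ric>0$ outside a compact set $K$. Then every compact split limit flow
$(N,h(t))$ from the blow-down of $(M,g)$ is of type I.
\end{theo}

Under these hypotheses, any sequence $p_i\to\infty$ has a subsequence for which
\eqref{limit} holds \cite[Proposition 1.2]{ZZ4}. We will not need this fact, since we work
only with the sequence that defines $N$. For the same reason most of the hypotheses can be
dropped, and Theorem \ref{main} is a consequence of the next statement.

\begin{theo}\label{shrinker}
Suppose that $(M,g,f)$ has bounded curvature, and that $\Ric\ge0$ outside a compact set $K$.
Let $(N,h(t))$ be a compact split limit flow. Then there is a $T>0$ such that the metrics
$h(t)/(T-t)$, $t<0$, are all isometric to one gradient shrinking Ricci soliton.
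\end{theo}

For $n=4$, Theorem \ref{main} was obtained in \cite{ZZ4} from the classification of compact
three-dimensional $\kappa$-solutions \cite{BDS}. A closely related four-dimensional result
is due to Chan, Ma and Zhang \cite[Section 4]{CMZ}. The proof for all dimensions in
\cite{ZZ} uses $\mathcal L$-geodesics. Following \cite{BCMZ}, it finds a point of bounded
reduced distance on each far level set of $f$. It then bounds the curvature at these points
from both sides, estimates the derivatives of the reduced distance, and constructs an
asymptotic shrinker. Finally, it compares the diameter of this shrinker with that of a
type II solution. This relies on the compactness and level set results of \cite{ZZ4}, and on
the classification of compact shrinkers with $\Rm\ge0$.

None of these ingredients is used here. Our proof rests on three observations.
\begin{enumerate}
\item The Riccati inequality along geodesics normal to the level set through $p_i$ gives
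$f(p_i)\le Cr_i$. It also shows that the whole slab $|f-f(p_i)|\le A\sqrt{r_i}$ lies at
bounded rescaled distance from $p_i$.
\item The function $f\circ\phi_t+t$ solves the heat equation. Hence, at time $-f(p_i)$, half
the mass of one fixed conjugate heat kernel lies in such a slab.
\item The exponential of Perelman's pointwise entropy has a monotone integral which lies
between $0$ and $1$. So the total defect from the shrinker equation is finite, with no need
for a lower bound on the entropy, and the defect vanishes in the limit \eqref{limit}.
\end{enumerate}

Several of the tools come from earlier work. The conjugate heat kernel was used in place of
the reduced distance, to study backward limits of $\kappa$-solutions, by Q.~S.~Zhang
\cite{Zh} and Cao--Zhang \cite{CZ}. The monotonicity in (3) is an immediate consequence of
Perelman's identity \cite[Proposition 9.1]{P}. Space-time cutoff functions made from the
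potential were used on shrinkers by Li--Wang \cite{LW}. The comparison in (1) is a variant of
the weighted mean curvature comparison of Wei--Wylie \cite{WW}; see \cite{Sa,MW} for versions
with boundary. Lemma \ref{neck}, on the convergence of the rescaled potential, is essentially
known (cf.\ \cite{DZ}, \cite[Section 4]{CMZ}, \cite[Section 2]{ZZ4}), and we include its
short proof.

Section 1 contains that lemma and the facts quoted from Perelman's work. We prove (1) in
Section 2, and (2) and (3) in Section 3. The soliton structure on the limit is constructed in
Section 4, and both theorems are deduced in Section 5.

\section{Preliminaries}

In Sections 1--4 we assume the hypotheses of Theorem \ref{shrinker}, with $K\ne\emptyset$,
and fix a sequence as in \eqref{limit}. We pass to subsequences freely, and $i$ is always
large. The letter $C$ denotes positive constants independent of $i$.

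The function $R+|\nabla f|^2$ is constant \cite{Ha}, and $R>0$ by \cite{Ch} and the strong
maximum principle. Scaling $g$ does not change the flows $g_{p_i}(t)$, so we may assume
\begin{equation}\label{norm}
 R+|\nabla f|^2=1.
\end{equation}
In particular $|\nabla f|<1$ and $r_i\ge1$.

\subsection{The potential along the blow-down}
We identify compact subsets of $N\times\RR$ with subsets of $M$ by the embeddings that
realize \eqref{limit}, and we take $p_\infty\in N\times\{0\}$. Since $R_h\ge0$ and
$R_h(p_\infty,0)=1$, the strong maximum principle gives $R_{h(0)}>0$ on $N$. On a regular
level set of $f$, let $\nu=\nabla f/|\nabla f|$ be the unit normal, and let
\[
 H=\operatorname{div}\nu=\frac{R-\Ric(\nu,\nu)}{|\nabla f|}
\]
be the mean curvature.

\begin{lem}\label{neck}
We have $r_i\to\infty$. Moreover, $p_i$ lies on a closed hypersurface
$\Sigma_i\subset\{f=f(p_i)\}$ such that, in the metric $g$ and for some fixed $\epsilon>0$,
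\[
 \Diam\Sigma_i\le C\sqrt{r_i},\qquad \min_{\Sigma_i}|\nabla f|\to1,\qquad
 \min_{\Sigma_i}\,(H+|\nabla f|)\ge1+\frac{\epsilon}{r_i}.
\]
\end{lem}

\begin{proof}
Let $F_i=r_i^{-1/2}(f-f(p_i))$. With respect to $g_{p_i}(0)$,
\[
 F_i(p_i)=0,\qquad |\nabla F_i|^2=1-r_i^{-1}R_{g_{p_i}(0)},\qquad
 \nabla^2F_i=r_i^{-1/2}\Ric_{g_{p_i}(0)}.
\]
So we may assume that $r_i^{-1/2}\to a\in[0,1]$, and that $F_i$ converges locally smoothly to
a function $F$ with $\nabla^2F=a\Ric_{\bar g(0)}$. Each slice $N\times\{s\}$ is totally
geodesic, so $\Delta_{h(0)}F=aR_{h(0)}$ on it. Integration over $N$ gives $a=0$. Thus
$r_i\to\infty$, the function $F$ is constant on the slices, and $|\nabla F|=1$. Hence
$F=\pm s$.

By the implicit function theorem, the zero set $\Sigma_i$ of $F_i$ in $N\times[-1,1]$ is a
graph over $N$ which converges smoothly to $N\times\{0\}$. This gives the diameter bound. As
$R_{h(0)}>0$ and $\Ric_{\bar g}(\partial_s,\partial_s)=0$, it also gives
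$C^{-1}\le r_iR\le C$ and $r_i\Ric(\nu,\nu)\to0$, uniformly on $\Sigma_i$. By \eqref{norm},
on $\Sigma_i$ we have $|\nabla f|\to1$ and
\[
 H+|\nabla f|=\frac{1-\Ric(\nu,\nu)}{\sqrt{1-R}}=1+\frac R2+o(r_i^{-1}).\qedhere
\]
\end{proof}

\subsection{The conjugate heat kernel}
Along a Ricci flow, write $\square=\partial_t-\Delta$ and $\square^*=-\partial_t-\Delta+R$.
If $\chi$ and $U$ are smooth, and $\chi$ has compact support over each compact time interval,
then
\begin{equation}\label{dual}
 \frac{d}{dt}\int\chi U\,dV=\int(U\,\square\chi-\chi\,\square^*U)\,dV.
\end{equation}

Let $u>0$ be the fundamental solution of $\square^*u=0$ on $(M,g(t))$, $t<0$, with pole at
$(o,0)$. The point $o$ will be chosen in Section 2. Put $\tau=-t$, write
$u=(4\pi\tau)^{-n/2}e^{-\psi}$, and set
\begin{equation}\label{wS}
 w=\tau(2\Delta\psi-|\nabla\psi|^2+R)+\psi-n,\qquad
 S=\Ric+\nabla^2\psi-\frac{g(t)}{2\tau}.
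\end{equation}
We use the following standard facts:
\begin{equation}\label{perelman}
 \square^*(wu)=-2\tau|S|^2u,\qquad w\le0,\qquad \int_Mu\,dV=1.
\end{equation}
The first is a pointwise identity \cite[Proposition 9.1]{P}, and the second is Perelman's
Harnack inequality \cite[Corollary 9.3]{P}. The second and third hold on every complete
noncompact Ricci flow whose curvature and its covariant derivatives are bounded
\cite[Section 7 and Lemma 5.1]{CTY}. Our flow is eternal with bounded curvature, so it has
these bounds by Shi's estimates \cite{Shi}.

\section{Location of level sets}

In this section we control the distance to $\Sigma_i$ by the value of $f$. Fix a number $b$
with $\max_K|\nabla f|<b<1$.

\begin{lem}\label{riccati}
Let $\Sigma\subset\{f=c\}$ be a closed hypersurface on which $|\nabla f|\ge b$ and
$H+|\nabla f|\ge1+\delta$, where $\delta>0$. Let $x\in M$ and $d=d_g(x,\Sigma)$. Then one of
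the following holds:
\begin{enumerate}
\item[(a)] $f(x)\ge c+bd$;
\item[(b)] $d\le(n-1)/\delta$ and $f(x)\le c-d+(n-1)\log(1+2/\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $d>0$. Let $\gamma:[0,d]\to M$ be a shortest unit speed geodesic from $\Sigma$
to $x$. Then $\gamma'(0)=\pm\nu$ and $(f\circ\gamma)''=\Ric(\gamma',\gamma')$.

Suppose that $\gamma'(0)=\nu$, so that $(f\circ\gamma)'(0)\ge b$. As long as
$(f\circ\gamma)'>\max_K|\nabla f|$, the geodesic is outside $K$, and so $(f\circ\gamma)'$ is
nondecreasing. By continuity, $(f\circ\gamma)'\ge b$ on all of $[0,d]$. This gives (a).

Suppose that $\gamma'(0)=-\nu$. There is no focal point of $\Sigma$ on $\gamma|_{[0,d)}$.
Thus the mean curvature $m$ of the parallel hypersurfaces, taken with respect to $\gamma'$,
is smooth on $[0,d)$. It satisfies
\[
 m(0)=-H,\qquad m'\le-\frac{m^2}{n-1}-\Ric(\gamma',\gamma').
\]
Put $z=1+(f\circ\gamma)'\in[0,2]$ and $y=-m-z$. Since $z'=\Ric(\gamma',\gamma')$, the
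curvature term cancels, and
\[
 y(0)=H+|\nabla f|-1\ge\delta,\qquad (n-1)y'\ge(y+z)^2.
\]
In particular $y\ge\delta$. Hence $(y+z)^2\ge y^2$, and
$(y+z)^2\ge y^2+yz\ge\frac12zy(y+2)$ because $z\le2$. These two inequalities give
\begin{gather*}
 d\le(n-1)\int_\delta^\infty\frac{dy}{y^2}=\frac{n-1}{\delta},\\
 d+f(x)-c=\int_0^dz\le(n-1)\int_\delta^\infty\frac{2\,dy}{y(y+2)}
 =(n-1)\log\Big(1+\frac2\delta\Big).
\end{gather*}
This is (b).
\end{proof}

By Lemma \ref{neck}, Lemma \ref{riccati} applies to $\Sigma_i$ with $\delta=\epsilon/r_i$.
For one fixed $i$, the points that satisfy (b) form a bounded set, so (a) shows that
$f(x)\to+\infty$ as $x\to\infty$. From now on, $o$ is a minimum point of $f$. We normalize
$f(o)=0$ and put
\[
 \tau_i=f(p_i)\to\infty.
\]

\begin{prop}\label{slab}
We have $\tau_i\le Cr_i$, and
\begin{equation}\label{dist}
 d_g(x,p_i)\le C\big(|f(x)-\tau_i|+\sqrt{r_i}\,\big)\qquad\text{for all }x\in M.
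\end{equation}
\end{prop}

\begin{proof}
Since $f(o)<\tau_i$, the point $o$ satisfies (b). As $|\nabla f|\le1$, it follows that
$\tau_i\le d_g(o,\Sigma_i)\le(n-1)r_i/\epsilon$. For any $x$, each of (a) and (b) implies
\[
 b\,d_g(x,\Sigma_i)\le|f(x)-\tau_i|+(n-1)\log(1+2r_i/\epsilon).
\]
The last term and $\Diam\Sigma_i$ are both at most $C\sqrt{r_i}$, so \eqref{dist} follows.
\end{proof}

\section{Estimates for the conjugate heat kernel}

In this section we locate the mass of $u$ and bound an integral of $|S|^2$. Both estimates
use the function $\xi=f\circ\phi_t+t$. By \eqref{norm} and $\Delta f=R$,
\[
 \partial_t\xi=(1-|\nabla f|^2)\circ\phi_t=R\circ\phi_t=\Delta_{g(t)}\xi,\qquad
 |\nabla\xi|_{g(t)}\le1.
\]
Fix a smooth function $\eta:\RR\to[0,1]$, supported in $[-1,1]$, with $\eta(0)=1$. For $k>0$
let $\chi_k=\eta(\xi/k)$. Since $f$ is proper and $|\xi-f|\le|t|$, the support of $\chi_k$ is
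compact over each compact time interval. With $C_0=\max|\eta''|$, we have
\begin{equation}\label{cutoff}
 \chi_k(o,0)=1,\qquad
 |\square\chi_k|=k^{-2}|\eta''(\xi/k)|\,|\nabla\xi|^2\le C_0k^{-2}.
\end{equation}

\begin{lem}\label{mass}
Let $A=\sqrt{2C_0}$. For every $\tau>0$,
\[
 \int_{\{|f\circ\phi_{-\tau}-\tau|\le A\sqrt\tau\}}u(\cdot,-\tau)\,dV_{g(-\tau)}\ge\frac12.
\]
\end{lem}

\begin{proof}
The integral $\int\chi_ku\,dV$ tends to $1$ as $t\to0$. By \eqref{dual}, \eqref{perelman} and
\eqref{cutoff}, its time derivative is at most $C_0k^{-2}$. So at $t=-\tau$ it is at least
$1-C_0\tau k^{-2}$. Take $k=A\sqrt\tau$.
\end{proof}

\begin{lem}\label{defect}
$\displaystyle\int_{-\infty}^0\int_M2\tau|S|^2e^wu\,dV\,dt\le1$.
\end{lem}

\begin{proof}
For any function $q$ we have $\square^*(qu)=u\,Pq$, where
$Pq=-\partial_tq-\Delta q+2\langle\nabla\psi,\nabla q\rangle$. So \eqref{perelman} says that
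$Pw=-2\tau|S|^2$. Since $Pe^w=e^w(Pw-|\nabla w|^2)$ and $w\le0$, the function $U=e^wu$
satisfies
\[
 \square^*U\le-2\tau|S|^2U,\qquad 0<U\le u.
\]
For $t_1<t_2<0$, it follows from \eqref{dual}, \eqref{cutoff} and $\int U\,dV\le1$ that
\[
 \int_{t_1}^{t_2}\int_M2\tau|S|^2U\chi_k\,dV\,dt\le1+C_0k^{-2}(t_2-t_1).
\]
Let $k\to\infty$, using Fatou's lemma. Then let $t_1\to-\infty$ and $t_2\to0$.
\end{proof}

\section{Construction of the shrinking Ricci soliton}

We now pass $u$ to the limit \eqref{limit}. By Proposition \ref{slab}, we may assume that
\[
 T_i=\tau_i/r_i\longrightarrow T\in[0,\infty).
\]

\begin{prop}\label{soliton}
There is a smooth function $\psi_\infty$ on $N\times\RR\times(-\infty,0)$ such that
\begin{equation}\label{soleq}
 \Ric_{\bar g(t)}+\nabla^2\psi_\infty=\frac{\bar g(t)}{2(T-t)}.
\end{equation}
\end{prop}

\begin{proof}
Since $g_{p_i}(t)=r_i^{-1}\phi_{\tau_i}^*\,g(r_it-\tau_i)$, the function
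\[
 u_i(x,t)=r_i^{n/2}\,u\big(\phi_{\tau_i}(x),\,r_it-\tau_i\big),\qquad t\le0,
\]
solves the conjugate heat equation of $g_{p_i}(t)$ and has total mass $1$. Write
$u_i=(4\pi(T_i-t))^{-n/2}e^{-\psi_i}$. Define $w_i$ and $S_i$ by \eqref{wS}, with
$g_{p_i}(t)$, $\psi_i$ and $T_i-t$ in place of $g(t)$, $\psi$ and $\tau$. They are the
pullbacks of $w$ and $S$. The integral in Lemma \ref{defect} is finite and invariant under
parabolic scaling, and $\tau_i\to\infty$. Therefore
\begin{equation}\label{tail}
 \int_{-\infty}^0\int_M(T_i-t)|S_i|^2e^{w_i}u_i\,dV_{g_{p_i}(t)}\,dt
 =\int_{-\infty}^{-\tau_i}\int_M\tau|S|^2e^wu\,dV_{g(t)}\,dt\longrightarrow0.
\end{equation}

The $u_i$ are positive solutions, of mass $1$, of linear parabolic equations whose
coefficients converge locally smoothly. By the local mean value inequality and the interior
Schauder estimates, a subsequence converges locally smoothly on
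$N\times\RR\times(-\infty,0)$ to a solution $u_\infty\ge0$ of the conjugate heat equation of
$\bar g(t)$.

We claim that $u_\infty>0$. By Lemma \ref{mass}, the function $u_i(\cdot,0)$ has mass at
least $\frac12$ on $\{|f-\tau_i|\le A\sqrt{\tau_i}\}$. By Proposition \ref{slab}, this set
lies in the ball $B_{g_{p_i}(0)}(p_i,D)$, for some $D$ independent of $i$. Choose
$\chi\in C_c^\infty(N\times\RR)$ with $\chi\ge0$ and $\chi=1$ on
$B_{\bar g(0)}(p_\infty,2D)$. For $t\in[-1,0]$ we have $|\Delta_{g_{p_i}(t)}\chi|\le C$, so
\eqref{dual} gives
\[
 \int\chi\,u_i(\cdot,t)\,dV_{g_{p_i}(t)}\ge\frac12-C|t|.
\]
Thus $u_\infty(\cdot,t)\not\equiv0$ for every $t<0$ close to $0$. The claim follows from the
strong maximum principle.

Consequently $\psi_i$, $w_i$ and $S_i$ converge locally smoothly for $t<0$, to limits
$\psi_\infty$, $w_\infty$ and $S_\infty$. By \eqref{tail}, the function
$(T-t)|S_\infty|^2e^{w_\infty}u_\infty$ vanishes identically. Hence $S_\infty=0$, which is
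\eqref{soleq}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{shrinker}]
Restrict \eqref{soleq} to the totally geodesic slice $N\times\{0\}$, and let $\theta$ be the
restriction of $\psi_\infty$. For $t<0$ we get
\[
 \Ric_{h(t)}+\nabla^2\theta=\frac{h(t)}{2(T-t)},
\]
so each $h(t)$ is a gradient shrinking soliton. Together with $\partial_th=-2\Ric_h$, this
gives
\[
 \partial_t\Big(\frac{h}{T-t}\Big)=\frac{2\nabla^2\theta}{T-t}
 =L_{\nabla\theta}\Big(\frac{h}{T-t}\Big).
\]
Since $N$ is compact, the time-dependent vector field $\nabla\theta$ can be integrated. So
the metrics $h(t)/(T-t)$, $t<0$, are isometric to one another. In particular
\begin{equation}\label{typeI}
 (T-t)\max_NR_{h(t)}=C_1\qquad\text{for all }t<0,
\end{equation}
where $C_1$ is a constant. As $t\to0$, $\max_NR_{h(t)}$ tends to the finite positive number
$\max_NR_{h(0)}$. Hence $C_1>0$, and then $T>0$.
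\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The soliton is not Ricci flat, since the rescalings require $R(p_i)>0$. Outside $K$ we have
$\Rm\ge0$, so $|\Rm|\le C(n)R\le C(n)$ there by \eqref{norm}. Thus $(M,g)$ has bounded
curvature, and Theorem \ref{shrinker} applies. By \eqref{typeI}, we have
$0\le(-t)R_h\le C_1$ on $N\times(-\infty,0]$. So $(N,h(t))$ is of type I.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMZ} R. Bamler, P.-Y. Chan, Z. Ma and Y. Zhang,
\emph{An optimal volume growth estimate for noncollapsed steady gradient Ricci solitons},
arXiv:2110.04661.

\bibitem{BDS} S. Brendle, P. Daskalopoulos and N. Sesum,
\emph{Uniqueness of compact ancient solutions to three-dimensional Ricci flow},
Invent. Math. \textbf{226} (2021), 579--651.

\bibitem{CZ} X. Cao and Q. S. Zhang,
\emph{The conjugate heat equation and ancient solutions of the Ricci flow},
arXiv:1006.0540.

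\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang,
\emph{Dimension reduction for positively curved steady solitons}, arXiv:2310.14020.

\bibitem{CTY} A. Chau, L.-F. Tam and C. Yu,
\emph{Pseudolocality for the Ricci flow and applications},
Canad. J. Math. \textbf{63} (2011), 55--85. Numbering as in arXiv:math/0701153.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{DZ} Y. Deng and X. Zhu,
\emph{Higher dimensional steady Ricci solitons with linear curvature decay},
arXiv:1710.07815.

\bibitem{Ha} R. Hamilton, \emph{The formation of singularities in the Ricci flow},
Surveys in Differential Geometry \textbf{2} (1995), 7--136.

\bibitem{LW} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers},
Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 194.

\bibitem{MW} K. Moore and E. Woolgar,
\emph{Bakry--\'Emery Ricci curvature bounds on manifolds with boundary}, arXiv:2110.06524.

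\bibitem{P} G. Perelman,
\emph{The entropy formula for the Ricci flow and its geometric applications},
arXiv:math/0211159.

\bibitem{Sa} Y. Sakurai,
\emph{Rigidity of manifolds with boundary under a lower Bakry--\'Emery Ricci curvature
bound}, arXiv:1506.03223.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{WW} G. Wei and W. Wylie,
\emph{Comparison geometry for the Bakry--Emery Ricci tensor},
J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem{Zh} Q. S. Zhang,
\emph{Heat kernel bounds, ancient $\kappa$ solutions and the Poincar\'e conjecture},
arXiv:0812.2460.

\bibitem{ZZ4} Z. Zhao and X. Zhu,
\emph{$4d$ steady gradient Ricci solitons with nonnegative curvature away from a compact
set}, arXiv:2310.12529.

\bibitem{ZZ} Z. Zhao and X. Zhu,
\emph{No compact split limit Ricci flow of type II from the blow-down}, arXiv:2404.18494.

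\end{thebibliography}

\end{document}
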